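# The probability of connectedness: a sharp inequality and expansions beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteil and Nurligareev expand, to any fixed order, the probability that an object of a rapidly growing labelled class is connected. We replace their theorem by an inequality that holds for every class, every size and every truncation point, with optimal constants. Assuming only that the probability tends to 1, we find the asymptotic size of the error and construct a hierarchy of successively better approximations. For a family of classes containing all their examples, we determine the optimal truncation point and expand the remainder completely at every level of the hierarchy. As an application, their series for the Erdős–Rényi graph, known for fixed $p$, has exponentially small relative error for all $p\ge 5/n$.

## 1. Introduction

Let $\mathcal A=\mathrm{SET}(\mathcal C)$ be a labelled class, possibly with nonnegative weights. Write the exponential generating functions as
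$$
C(z)=\sum_{n\ge1}c_nz^n,\qquad A(z)=e^{C(z)}=\sum_{n\ge0}a_nz^n,\qquad D(z)=1-\frac1{A(z)}=\sum_{n\ge1}d_nz^n .
$$
All series are formal, and **the only standing assumption is $c_n\ge0$**. Put $\mathfrak a_n=n!\,a_n$ and $\mathfrak d_n=n!\,d_n$. When $a_n>0$, a random object of size $n$ is connected with probability $p_n=c_n/a_n$.

For $1\le r\le n$ define
$$
S_r(n)=a_n-\sum_{k=1}^{r-1}d_ka_{n-k},\qquad R_r(n)=c_n-S_r(n).
$$
Thus $R_r(n)/a_n$ is the error made in replacing $p_n$ by
$$
1-\sum_{k=1}^{r-1}\mathfrak d_k\binom nk\frac{\mathfrak a_{n-k}}{\mathfrak a_n}.
$$

For a series $F$, we write $F_{<s}$, $F_{\le s}$ and $F_{\ge s}$ for its parts in the indicated degrees. Powers are taken after truncation, so $F_{\ge s}^2=(F_{\ge s})^2$. The symbol $\preceq$ denotes coefficientwise inequality.

### Previous results

The class is *gargantuan* if $a_{n-1}/a_n\to0$ and $\sum_{k=r}^{n-r}a_ka_{n-k}=O(a_{n-r})$ for every fixed $r$. The main theorem of Monteil and Nurligareev [MN1] concerns gargantuan classes that also have a decomposition $\mathcal A=\mathrm{SEQ}(\mathcal D)$. It gives
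$$
R_r(n)=O(a_{n-r})\qquad(r\text{ fixed},\ n\to\infty). \tag{1}
$$
Estimates of this type go back to Wright [W2], who also proved converse statements, and to Bender [Be].

The sequel [MN2] treats SEQ-irreducibility. The paper [MN3] removes the SEQ hypothesis from (1), allows weights and any fixed number of components, and treats $G(n,p)$ for fixed $p$. It keeps the gargantuan hypothesis. Related calculi for factorially and graphically divergent series are developed in [Bo, DN], and unlabelled analogues are treated in [W2, AT].

These results assume rapid growth and fix the number of terms before letting $n\to\infty$. We remove both restrictions.

### New results

Throughout, given $1\le r\le n$, put
$$
s=\min(r,\,n+1-r),\qquad \sigma=\begin{cases}+1&\text{if }2r\le n+1,\\-1&\text{otherwise.}\end{cases}
$$

**Theorem 1 (every class).** *For all $1\le r\le n$,*
$$
|R_r(n)|\le\frac12[z^n]A_{\ge s}^2+\frac13[z^n]A_{<s}^3. \tag{2}
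$$
*In particular, if $n\ge3r-2$ and $a_n>0$, then*
$$
\left|p_n-1+\sum_{k=1}^{r-1}\mathfrak d_k\binom nk\frac{\mathfrak a_{n-k}}{\mathfrak a_n}\right|
\le\frac12\sum_{k=r}^{n-r}\binom nk\frac{\mathfrak a_k\mathfrak a_{n-k}}{\mathfrak a_n}. \tag{3}
$$
*Neither constant in (2) can be decreased, even if the other is increased. Inequality (3) can fail for $n=3r-3$.*

For a gargantuan class, (1) follows immediately from (3). Proposition 4 below strengthens the fixed-number-of-components theorem of [MN3] in the same way.

To correct the error $R_r(n)$, define
$$
E_r(z)=\sum_{n\ge r}S_r(n)z^n,\qquad 
R_r^{(L)}(n)=c_n-\sum_{\ell=1}^{L}\frac{(-1)^{\ell-1}}{\ell}[z^n]E_r^\ell .
$$
We call the last sum the *approximation of level $L$*. It uses only the sequence $(a_k)$ and the numbers $d_1,\dots,d_{r-1}$. Level 1 is the expansion of [MN1], so $R_r^{(1)}=R_r$.

**Theorem 2 (the size of the error).** *Suppose that $a_n>0$ for large $n$ and that $p_n\to1$. Fix $L\ge1$. As $r\to\infty$, uniformly for $n>(2L+1)(r-1)$,*
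$$
R_r^{(L)}(n)=(1+o(1))\,\frac{(-1)^L}{L+1}\,[z^n]A_{\ge r}^{L+1}.
$$
*Moreover $[z^n]A_{\ge r}^{L+2}=o\big([z^n]A_{\ge r}^{L+1}\big)$, so each level improves on the preceding one.*

The hypothesis $p_n\to1$ is necessary for any expansion of $p_n$ with leading term 1. It is strictly weaker than being gargantuan (Example 7). The case $L=1$ shows that (3) is asymptotically an equality for every such class.

Call the class *regular* if, for large $n$, $a_n>0$ and the ratio $a_n/a_{n-1}$ is nondecreasing and at least $n^\delta$, for some fixed $\delta>0$. Regular classes are gargantuan (Section 4).

Every example in [MN1] is regular, after replacing $z^2$ by $z$ in the periodic cases. Indeed, the ratio is $(d+1)^{n-1}/n$ for the graph models, and a rational function of positive degree for the others.

**Theorem 3 (optimal truncation and beyond).** *Suppose that the class is regular.*

**(a)** *As $s\to\infty$, uniformly over $1\le r\le n$ with $2r\ne n+1$,*
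$$
R_r(n)=-(1+o(1))\,\frac{\sigma}{2}\sum_{k=s}^{n-s}a_ka_{n-k}.
$$

**(b)** *Fix integers $h\ge2$, $0\le\nu<h$ and $N\ge1$. As $m\to\infty$,*
$$
R^{(h-1)}_{m+1}(hm+\nu)=\frac1h\sum_{k=0}^{N-1}\big([z^{\nu+k}]A^h\big)\sum_{\substack{i_1+\dots+i_h=k\\ i_1,\dots,i_h\ge0}}d_{m-i_1}\cdots d_{m-i_h}+O\big(a_m^{h-1}a_{m-N}\big).
$$
*Here $d_m\sim a_m$, and the term of index $k$ is $O(a_m^{h-1}a_{m-k})$.*

**(c)** *Let $m=\lfloor n/2\rfloor$. Both $R_{m+1}(n)$ and $\min_{1\le r\le n}|R_r(n)|$ are*
$$
\big(\tfrac12+o(1)\big)a_m^2\quad\text{for even }n,\qquad \big(a_1+o(1)\big)a_m^2\quad\text{for odd }n.
$$

The quantities in (b) and (c) are $o(a_{n-k})$ for every fixed $k$, so (1) cannot detect them. The coefficients $[z^{\nu+k}]A^h$ in (b) enumerate $h$-tuples of $\mathcal A$-objects.

**Sources of the methods.** Cancellation against a smallest element is a standard device for truncated Möbius sums and threshold complexes; see [PW]. Multiplication by a truncated reciprocal is modelled on Heath-Brown's identity [HB]. Re-expanding an optimally truncated remainder is the idea of hyperasymptotics [BH]. Lemma 6 is a convolution estimate of the kind used in [W1, Be].

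## 2. The inequality

Give each set partition $\pi$ of $\{1,\dots,n\}$ the weight
$$
w(\pi)=\frac1{n!}\prod_{B\in\pi}|B|!\,c_{|B|}\ \ge 0 .
$$
For a family $X\subseteq\pi$ of blocks, let $\#X$ be the number of blocks and let $\|X\|=\sum_{B\in X}|B|$ be its *mass*.

If $n_1+\dots+n_j=n$, then
$$
\sum_\pi w(\pi)\sum_{\substack{\pi=X_1\sqcup\dots\sqcup X_j\\ \|X_i\|=n_i}}\ \prod_{i=1}^j t_i^{\#X_i}=\prod_{i=1}^j[z^{n_i}]e^{t_iC(z)}. \tag{4}
$$
To see this, choose the sets covered by the $X_i$, in $n!/\prod n_i!$ ways, and apply the exponential formula to each set.

### Proof of Theorem 1

Define
$$
\chi_r(\pi)=\sum_{X\subseteq\pi,\ \|X\|<r}(-1)^{\#X}.
$$
Since $1-D=e^{-C}$, formula (4) gives $S_r(n)=\sum_\pi w(\pi)\chi_r(\pi)$. The one-block partition has weight $c_n$ and $\chi_r=1$. Hence
$$
R_r(n)=-\sum_{\#\pi\ge2}w(\pi)\chi_r(\pi). \tag{5}
$$
The sum of $(-1)^{\#X}$ over all $X\subseteq\pi$ vanishes. Passing to complements therefore gives
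$$
\chi_r(\pi)=(-1)^{\#\pi+1}\chi_{n+1-r}(\pi). \tag{6}
$$
In particular $|\chi_r|=|\chi_s|$.

We count two kinds of splittings of $\pi$:

- $N_2(\pi)$ is the number of unordered splittings into two families, each of mass at least $s$.
- $N_3(\pi)$ is the number of unordered splittings into three families, each of mass less than $s$.

In a splitting of the second kind all three families are nonempty, because $2(s-1)<n$. So (4) gives
$$
\sum_\pi w(\pi)N_2(\pi)=\tfrac12[z^n]A_{\ge s}^2,\qquad \sum_\pi w(\pi)N_3(\pi)=\tfrac16[z^n]A_{<s}^3. \tag{7}
$$

We claim that
$$
|\chi_s(\pi)|\le N_2(\pi)+2N_3(\pi)\qquad\text{whenever }\#\pi\ge2. \tag{8}
$$
Fix a smallest block $B$ of $\pi$. Pair each family $X$ not containing $B$ with $X\cup\{B\}$. The pair contributes zero to $\chi_s(\pi)$ unless
$$
\|X\|<s\le\|X\|+|B|,
$$
in which case it contributes $\pm1$. For such an $X$, put $Y=\pi\setminus(X\cup\{B\})$.

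- If $\|Y\|\ge s$, then $\{X\cup\{B\},Y\}$ is counted by $N_2$. This splitting determines $X$.
- Suppose that $\|Y\|<s$. Since $\#\pi\ge2$, one of $X$ and $Y$ contains a block, which has size at least $|B|$. Hence $|B|<s$, and $\{X,\{B\},Y\}$ is counted by $N_3$. This splitting arises from at most two choices of $X$.

This proves (8), and (2) follows from (5)–(8). If $n\ge3r-2$, then $s=r$ and $[z^n]A_{<r}^3=0$, which gives (3).

For sharpness, take $C=z^m$ with any $m\ge1$.

- For $n=2m$ and $r=m$, we have $R_r(n)=-\frac12$, $[z^n]A_{\ge s}^2=1$ and $[z^n]A_{<s}^3=0$.
- For $n=3m$ and $r=m+1$, we have $R_r(n)=\frac13$, $[z^n]A_{\ge s}^2=0$ and $[z^n]A_{<s}^3=1$. Here $n=3r-3$, and (3) fails. ∎

### A signed refinement

Let $\varepsilon_s=\sup\{1-p_k:k\ge s,\ a_k>0\}$, with $\sup\emptyset=0$. Then
$$
\Big|R_r(n)+\frac\sigma2[z^n]A_{\ge s}^2\Big|\le2\varepsilon_s\,[z^n]A_{\ge s}^2+\frac13[z^n]A_{<s}^3. \tag{9}
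$$

Indeed, if $\#\pi=2$, the larger block has size at least $s$. Thus $\chi_s=N_2$, and $\chi_r=\sigma N_2$ by (6). By (5), (7) and (8), the left side of (9) is therefore at most $\sum_{\#\pi\ge3}w(\pi)(2N_2+2N_3)$. Finally,
$$
\sum_{\#\pi\ge3}2w(\pi)N_2(\pi)=\sum_{k=s}^{n-s}(a_ka_{n-k}-c_kc_{n-k})\le2\varepsilon_s[z^n]A_{\ge s}^2 ,
$$
and the $N_3$ term is bounded using (7).

### Two extensions

The probability of exactly $j$ components is $a_n^{-1}[z^n]C^j/j!$.

**Proposition 4.** *If $j,r\ge1$ and $n>\max(3,j)(r-1)$, then*
$$
\left|[z^n]\frac{C^j}{j!}-\sum_{k=0}^{r-1}a_{n-k}[z^k]\frac{C^{j-1}e^{-C}}{(j-1)!}\right|\le\sum_{k=r}^{n-r}a_{n-k}[z^k]\frac{C^{j-1}e^{C}}{(j-1)!}.
$$

*Proof.* By (4), the sum on the left equals $\sum_\pi w(\pi)\psi(\pi)$, where
$$
\psi(\pi)=\sum_{\substack{J\subseteq\pi\\ \#J=j-1,\ \|J\|<r}}\chi_{r-\|J\|}(\pi\setminus J).
$$
The right side equals $\sum_\pi w(\pi)M(\pi)$, where $M(\pi)$ counts the pairs $J\subseteq Z\subseteq\pi$ with $\#J=j-1$ and $r\le\|Z\|\le n-r$. It suffices to show that $|\mathbf 1_{\#\pi=j}-\psi(\pi)|\le M(\pi)$.

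If $\#\pi<j$, then $\psi(\pi)=0$.

If $\#\pi=j$, then $\psi(\pi)$ is the number of blocks larger than $n-r$, which is 0 or 1. When it is 0, a largest block has size in $[r,n-r]$, since $n>j(r-1)$. Taking $J=Z$ to consist of the other blocks gives $M(\pi)\ge1$.

If $\#\pi>j$, then for each $J$ we cancel against a smallest block $B$ of $\pi\setminus J$. Each surviving family $X$ satisfies $\|J\cup X\|<r\le\|Z\|$, where $Z=J\cup X\cup\{B\}$. If $\|\pi\setminus Z\|<r$, then $|B|<r$ as before. This gives $n\le3(r-1)$, a contradiction. So $(J,X)\mapsto(J,Z)$ injects the surviving terms into the pairs counted by $M(\pi)$. ∎

For a gargantuan class, (10) below gives $[z^k]C^{j-1}e^C=O(a_k)$. The right side is then $O(a_{n-r})$, which recovers the expansion in [MN3] for nonnegative weights.

**Proposition 5 (unlabelled classes).** *Suppose instead that the $c_k$ are nonnegative integers and $A=\prod_k(1-z^k)^{-c_k}$. Define $D$, $S_r$ and $R_r$ as before. If $2r\le n+1$, then*
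$$
|R_r(n)|\le[z^n]A_{\ge r}^2+[z^n]A_{<r}^3.
$$

*Proof.* Objects are now multisets $\pi$ of connected objects, and $1/A=\prod_k(1-z^k)^{c_k}$. So (5) holds with $w=1$, where $X$ ranges over subsets of the support of $\pi$.

Cancel against a smallest component $B$. For a surviving $X$, let $Y$ be what remains of $\pi$ after removing one copy of each member of $X\cup\{B\}$. As before, either $(X\cup\{B\},Y)$ is an ordered pair of objects of sizes at least $r$, or $(X,\{B\},Y)$ is an ordered triple of objects of sizes less than $r$. The pair or triple determines $(\pi,X)$. ∎

From now on we return to $A=e^C$.

## 3. The hierarchy of approximations

**Lemma 6.** *Let $V=\sum_{n\ge1}v_nz^n$ have nonnegative, eventually positive coefficients, and suppose that $[z^n]V^2=o(v_n)$. Then for every $K>0$,*
$$
[z^n]\frac{V^2}{1-KV}=o(v_n).
$$

*Proof.* Replacing $V$ by $KV$, we may assume $K=1$. Put $F=V^2/(1-V)=\sum f_nz^n$.

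Fix $0<\epsilon<\frac12$. Choose $N\ge2$ such that $[z^k]V^2\le\epsilon v_k$ for $k>N$, and let $P=(V^2)_{\le N}$. Then $V^2\preceq\epsilon V+P$. Multiplying by $1/(1-V)=1+V+F$ gives
$$
F\preceq\epsilon(V+F)+P(1+V+F).
$$
For $n>2N$ we also have
$$
[z^n]PV\le[z^n]V_{\le N}V^2\le\epsilon[z^n]V^2=o(v_n).
$$
Hence, for large $n$, the ratios $\gamma_n=f_n/v_n$ satisfy
$$
\gamma_n\le2\epsilon+o(1)\Big(1+\max_{2\le i\le N}\gamma_{n-i}\Big).
$$
By induction they are bounded, and then $\limsup\gamma_n\le2\epsilon$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

Put $U=A-1$ and $G=U^2/(1-U)$. Suppose that $p_n\to1$. Then $\frac12[z^n]C^2\le a_n-c_n=o(c_n)$. Also $U\preceq C/(1-C)$, so
$$
G\preceq\frac{C^2}{(1-C)(1-2C)}\preceq\frac{C^2}{1-3C}.
$$
Lemma 6 now gives
$$
\eta_r:=\sup_{k\ge r}\frac{[z^k]G}{a_k}\longrightarrow0\qquad(r\to\infty). \tag{10}
$$
Since $D=U/(1+U)$, it follows that $d_n\sim a_n$.

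Two further facts hold for every class. First, $|d_k|\le a_k$, because $1-D=e^{-C}$. Second, $1+E_r=A\,(1-D_{<r})$. Taking logarithms gives
$$
R^{(L)}_r(n)=\sum_{\ell>L}\frac{(-1)^{\ell-1}}{\ell}[z^n]E_r^\ell+[z^n]\log\frac1{1-D_{<r}}. \tag{11}
$$

### Proof of Theorem 2

Write $T=A_{\ge r}$ and $\eta=\eta_r$, with $r$ so large that $\eta\le\frac12$. For $k\ge r$,
$$
|S_r(k)-a_k|\le[z^k]U^2\le\eta a_k .
$$
Consequently
$$
(1-\eta)T\preceq E_r\preceq(1+\eta)T,\qquad T^2\preceq\eta T.
$$
The second relation proves the last assertion of the theorem.

By the first relation, the term $\ell=L+1$ in (11) equals
$$
(1+O_L(\eta))\frac{(-1)^L}{L+1}[z^n]T^{L+1}.
$$
The terms with $\ell\ge L+2$ have total absolute value at most
$$
\sum_{i\ge1}(1+\eta)^{L+1+i}\eta^i\,[z^n]T^{L+1}=O_L(\eta)\,[z^n]T^{L+1}.
$$

The last term of (11) is at most $[z^n](1-U_{<r})^{-1}$ in absolute value. This is the sum of $a_{k_1}a_{k_2}\cdots$ over the compositions $(k_1,k_2,\dots)$ of $n$ with all parts less than $r$.

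From such a composition, remove the shortest initial segment with sum at least $r$, and do this $L$ times in all. Each removed segment has sum at most $2r-2$. Since $n\ge L(2r-2)+r$, the procedure is possible and leaves a final segment with sum at least $r$.

Each of the $L+1$ segments has at least two parts, and the segments determine the composition. Since $G$ enumerates weighted compositions with at least two parts,
$$
[z^n](1-U_{<r})^{-1}\le[z^n]G_{\ge r}^{L+1}\le\eta^{L+1}[z^n]T^{L+1}.
$$
This proves the theorem, with relative error $O_L(\eta_r)$. ∎

**Example 7.** Let $c_1=1$ and $c_n=\lambda_n\sum_{k=1}^{n-1}c_kc_{n-k}$ for $n\ge2$, with integers $\lambda_n\ge n$. Then $[z^n]C^2=o(c_n)$. Since $A-1-C\preceq C^2/(1-C)$, Lemma 6 gives $p_n\to1$.

Take $\lambda_n=n$ unless $n$ is a power of 2. For $m=2,4,8,\dots$ in turn, each $a_k$ with $k<2m$ is a polynomial of degree at most one in $\lambda_m$, and $a_m$ has degree exactly one. We can therefore choose $\lambda_m$ so that
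$$
a_m^2\ge m\max_{k<2m}a_k.
$$
This class is not gargantuan. Theorem 2 applies to it, and shows that (1) fails for every sufficiently large $r$.

## 4. Proof of Theorem 3

Extend a tail of $(a_n)$ backwards geometrically. This gives a positive log-convex sequence $(b_n)_{n\ge0}$ with $b_n=a_n$ for large $n$. In particular, $a_n/b_n$ is bounded.

We use two properties of this sequence:
$$
b_xb_y\le b_{x-1}b_{y+1}\qquad(1\le x\le y), \tag{12}
$$
$$
b_{t-M}=O\big(t^{-\delta(M-N)}b_{t-N}\big)\qquad(M\ge N\text{ fixed},\ t\to\infty). \tag{13}
$$
They imply, for each fixed $N\ge1$,
$$
\sum_{N\le k\le t/2}k\,b_kb_{t-k}=O(b_{t-N}). \tag{14}
$$
Indeed, fix an integer $M\ge N+2/\delta$. Each term with $k<M$ is $O(b_{t-N})$. By (12), the other terms total at most $t^2b_Mb_{t-M}$, which is $O(b_{t-N})$ by (13).

So the class is gargantuan. By (3) with $r=1$ we have $p_n\to1$. Hence (10) holds and $d_n\sim a_n$.

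### Part (a)

Here $n\ge2s$. By (9), it suffices to show that $[z^n]A_{<s}^3=o(a_sa_{n-s})$.

Put $m=s-1$ and $t=n-m$, so $t\ge m+2$. Consider triples $(x,y,v)$ with sum $n$ and entries at most $m$, in which $v$ is a smallest entry. Then $2\le v\le n/3$.

For a given $v$, both $x$ and $y$ lie in $[t-v,m]$. So there are at most $v$ choices of $(x,y)$, and $b_xb_y\le b_mb_{t-v}$ by (12).

Also $t-v\ge t-m\ge2$ and $t-v\ge n/2-n/3\ge v/2$. Thus $k=\min(v,t-v)$ satisfies $k\ge2$ and $v\le2k$. By (14),
$$
[z^n]A_{<s}^3=O\Big(b_m\sum_{2\le k\le t/2}k\,b_kb_{t-k}\Big)=O(b_{s-1}b_{n-s-1})=o(a_sa_{n-s}).
$$

### Part (b)

Let $n=hm+\nu$. Since $n<h(m+1)$, we have $[z^n]E_{m+1}^\ell=0$ for $\ell\ge h$. So (11) reduces to
$$
R_{m+1}^{(h-1)}(n)=[z^n]\log\frac1{1-D_{\le m}}.
$$

Set $J=h(2h+1)$ and fix an integer $M\ge N+J/\delta$. Put
$$
\mu=m-M,\qquad \Delta=\sum_{i=0}^{M-1}d_{m-i}z^{m-i}.
$$
Then
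$$
\log\frac1{1-D_{\le m}}=\log\frac1{1-D_{\le\mu}}+\sum_{\ell\ge1}\frac{\Delta^\ell}{\ell\,(1-D_{\le\mu})^{\ell}}. \tag{15}
$$
Regard the first summand on the right as the term $\ell=0$. Take $m$ so large that $n\le(h+1)\mu$. Then the terms with $\ell>h$ do not contribute to $[z^n]$.

**The term $\ell=h$.** The series $(1-D_{\le\mu})^{-h}$ agrees with $A^h$ up to degree $\mu$. For large $m$, the contribution of this term is therefore exactly
$$
\frac1h\sum_{0\le i_1,\dots,i_h<M}d_{m-i_1}\cdots d_{m-i_h}\,[z^{\nu+i_1+\dots+i_h}]A^h.
$$
By (12), a summand with $i_1+\dots+i_h=k$ is $O(a_m^{h-1}a_{m-k})$. The summands with $k<N$ give the stated sum. The others are absorbed in the error term.

**The terms $0\le\ell<h$.** Expand $\Delta^\ell$ and use $|d_k|\le a_k$. In absolute value, the contribution is at most a sum of boundedly many quantities of the form
$$
a_m^\ell\,[z^t](1-U_{\le\mu})^{-h},\qquad t=(h-\ell)\mu+u\le n, \tag{16}
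$$
where $u\ge0$ is bounded independently of $m$.

Consider a composition of an integer at most $(h+1)\mu$, with all parts at most $\mu$. Cut it from left to right into maximal segments of sum at most $\mu$. Any two consecutive segments have total sum greater than $\mu$, so there are at most $2h+1$ segments. With $H=1/(1-U)$, it follows that
$$
[z^t](1-U_{\le\mu})^{-h}\le[z^t]H_{\le\mu}^{J}.
$$

Since $H=A+G$, (10) gives a constant $K$ with $[z^k]H\le Kb_k$ for all $k$. The right side above is therefore bounded by a sum of at most $(\mu+1)^J$ products $K^Jb_{x_1}\cdots b_{x_J}$, with $0\le x_i\le\mu$ and $\sum x_i=t$.

Whenever two indices lie strictly between $0$ and $\mu$, (12) allows us to move them apart without decreasing the product. Repeating this shows that, for large $m$,
$$
b_{x_1}\cdots b_{x_J}\le b_\mu^{\,h-\ell}\,b_u\,b_0^{\,J-h+\ell-1}=O\big(a_{m-M}^{h-\ell}\big).
$$
Since $h-\ell\ge1$, the quantity (16) is $O(m^Ja_m^{h-1}a_{m-M})$. By (13) and the choice of $M$, this is $O(a_m^{h-1}a_{m-N})$.

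### Part (c)

The formulas for $R_{m+1}(n)$ are the case $h=2$, $N=1$ of (b).

For the lower bound, consider any sequence of truncation points with $2r\ne n+1$. Passing to a subsequence, we may assume that $s\to\infty$ or that $s$ is fixed.

If $s\to\infty$, part (a) gives $|R_r(n)|\ge(\frac12+o(1))a_m^2$ for even $n$. For odd $n$ it gives $|R_r(n)|\ge(1+o(1))a_ma_{m+1}$, which is of larger order than $a_m^2$.

If $s$ is fixed, we use (2) and the relation $R_{r+1}(n)-R_r(n)=d_ra_{n-r}$.

- For $r=s$, let $k\ge s$ be least with $d_k\ne0$. Then $R_r(n)=-d_ka_{n-k}+O(a_{n-k-1})$.
- For $r=n+1-s$, let $k\ge s$ be least with $a_k\ne0$. Then $R_r(n)=a_kd_{n-k}+O(a_{n-k-1})$.

In both cases $|R_r(n)|$ has exact order $a_{n-k}$. On the other hand, $a_m^2=O(a_{n-k-1})=o(a_{n-k})$ by (14). This completes the proof of Theorem 3. ∎

## 5. Applications

### Erdős–Rényi graphs down to constant average degree

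Let $0<p<1$ and $q=1-p$. Give each edge of a graph the weight $p/q$. Then $\mathfrak a_n=q^{-\binom n2}$, and $p_n$ is the probability $P(n,p)$ that $G(n,p)$ is connected. Put
$$
\Sigma(n,p)=1-\sum_{1\le k\le n/2}\mathfrak d_k\binom nk q^{kn-k(k+1)/2}.
$$
This is the series obtained in [MN3] for fixed $p$, summed up to $n/2$.

**Corollary 8.** *For all $n$ and $p$,*
$$
|P(n,p)-\Sigma(n,p)|\le3^nq^{n^2/4}.
$$
*For $5/n\le p<1$,*
$$
\left|\frac{\Sigma(n,p)}{P(n,p)}-1\right|\le n\,(0.88)^n .
$$

*Proof.* Apply (2) with $r=\lfloor n/2\rfloor+1$, so that $s=\lceil n/2\rceil$, and divide by $a_n$. The first term is $\frac12\binom n{n/2}q^{n^2/4}$ for even $n$, and zero for odd $n$. The second term is
$$
\frac13\sum_{\substack{i+j+k=n\\ i,j,k<n/2}}\binom n{i,j,k}q^{ij+jk+ki}.
$$
In this sum $i^2+j^2+k^2\le n^2/2$, so $ij+jk+ki\ge n^2/4$. The two terms total at most $(2^{n-1}+3^{n-1})q^{n^2/4}$, which proves the first bound.

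For a lower bound on $P(n,p)$ we follow Biskup, Chayes and Smith. By [BCS, Lemma 3.2], $P(n,p)$ equals the probability that every vertex has a directed path to vertex 1, in the random digraph whose arcs are present independently with probability $p$.

With probability $(1-q^{n-1})^{n-1}$, each vertex other than 1 has an outgoing arc. Given this event, choose one outgoing arc uniformly at each such vertex. The endpoints are independent and uniform. By Cayley's formula, the chosen arcs form a tree directed towards 1 with probability $n^{n-2}/(n-1)^{n-1}\ge1/n$. Therefore
$$
P(n,p)\ge\frac1n(1-q^{n-1})^{n-1}.
$$

If $5/n\le p<1$, then $q^n\le e^{-5}$ and $q^{n-1}\le e^{-4}$. The second bound follows because $3e^{-5/4}/(1-e^{-4})<0.88$. ∎

So the series remains accurate through the connectivity threshold $p\sim(\log n)/n$, and into the range where $P(n,p)$ is exponentially small. The leading asymptotics of $P(n,p)$ in that range are classical [S]. What is new is that this same series computes it with exponentially small relative error.

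### Uniform labelled graphs

For $p=\frac12$, the number $\mathfrak d_k$ counts irreducible tournaments. Theorem 3(c) gives
$$
P(n,\tfrac12)-\Sigma(n,\tfrac12)\sim
\begin{cases}\dfrac12\dbinom{2m}{m}2^{-m^2},&n=2m,\\[3mm] \dfrac{(2m+1)!}{m!^2}\,2^{-m^2-2m},&n=2m+1.\end{cases}
$$
By Theorem 3(b), the approximation of level $h-1$ with $r=\lfloor n/h\rfloor+1$ has relative error $2^{-(1-1/h)n^2/2+O(n)}$.

### Origamis and transitive pairs of permutations

Here $a_n=n!$, and $d_k$ counts indecomposable permutations. The probability $p_n$ is that of two random permutations generating a transitive group, and (1) is Dixon's expansion [D].

We have $A^2=1+2z+5z^2+\cdots$. By Comtet [C], $d_m=m!\,\big(1-2/m-1/m^2+O(m^{-3})\big)$. Substituting into Theorem 3(b) with $h=2$ gives the exponentially small correction to Dixon's series:
$$
p_n-1+\sum_{1\le k\le n/2}d_k\frac{(n-k)!}{n!}=
\begin{cases}\dfrac{m!^2}{2\,(2m)!}\Big(1+\dfrac1{m^2}+O(m^{-3})\Big),&n=2m,\\[3mm]
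\dfrac{m!^2}{(2m+1)!}\Big(1+\dfrac1m+O(m^{-2})\Big),&n=2m+1.\end{cases}
$$
The approximation of level $h-1$ with $r=\lfloor n/h\rfloor+1$ has relative error $h^{-n}n^{O(1)}$.

## References

[AT] M. Aldi and H. Tan, *Asymptotic expansion of Warlimont functions on Wright semigroups*, Involve 12 (2019), 1081–1098.

[BCS] M. Biskup, L. Chayes and S. A. Smith, *Large-deviations/thermodynamic approach to percolation on the complete graph*, Random Structures Algorithms 31 (2007); arXiv:math/0506255.

[Be] E. A. Bender, *An asymptotic expansion for the coefficients of some formal power series*, J. London Math. Soc. (2) 9 (1975), 451–458.

[BH] M. V. Berry and C. J. Howls, *Hyperasymptotics*, Proc. Roy. Soc. London A 430 (1990), 653–668.

[Bo] M. Borinsky, *Generating asymptotics for factorially divergent sequences*, Electron. J. Combin. 25 (2018); arXiv:1603.01236.

[C] L. Comtet, *Sur les coefficients de l'inverse de la série formelle $\sum n!\,t^n$*, C. R. Acad. Sci. Paris Sér. A 275 (1972), 569–572.

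[D] J. D. Dixon, *Asymptotics of generating the symmetric and alternating groups*, Electron. J. Combin. 12 (2005), R56.

[DN] S. Dovgal and K. Nurligareev, *Asymptotics for graphically divergent series: dense digraphs and 2-SAT formulae*, arXiv:2310.05282.

[HB] D. R. Heath-Brown, *Prime numbers in short intervals and a generalized Vaughan identity*, Canad. J. Math. 34 (1982), 1365–1377.

[MN1] T. Monteil and K. Nurligareev, *Asymptotic probability of irreducibles I: connectedness*, arXiv:2401.00818.

[MN2] T. Monteil and K. Nurligareev, *Asymptotic probability of irreducibles II: sequence*, arXiv:2511.23296.

[MN3] T. Monteil and K. Nurligareev, *Asymptotic probability of irreducibles III: Anti-SEQ*, arXiv:2605.25065.

[PW] J. Pakianathan and T. Winfree, *Threshold complexes and connections to number theory*, Turkish J. Math. 37 (2013), 511–539.

[S] V. E. Stepanov, *On the probability of connectedness of a random graph $\mathcal G_m(t)$*, Theory Probab. Appl. 15 (1970), 55–67.

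[W1] E. M. Wright, *A relationship between two sequences*, Proc. London Math. Soc. (3) 17 (1967), 296–304.

[W2] E. M. Wright, *Asymptotic relations between enumerative functions in graph theory*, Proc. London Math. Soc. (3) 20 (1970), 558–572.
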